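\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}

\newcommand{\ep}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A Short Proof of the Rooted Low-Treewidth Embedding\\
for Graphs with Bounded Highway Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Becker, Klein, and Saulpic proved that a graph of bounded highway dimension with a root vertex $s$ embeds into a graph of bounded treewidth so that the distance between $u$ and $v$ grows by at most $\ep(d(s,u)+d(s,v))$. Their proof rests on the town decomposition and the approximate core hubs of Feldmann, Fung, K\"onemann, and Post.

We give a short proof, directly from the definition, of this theorem and of its extension to several roots. At each scale we take the connected components of the short edges, and in each component we choose a net and a maximal matching. No hubs are computed. The treewidth is linear in the number of roots, and the proof also covers the original definition of highway dimension, which the earlier proof excludes.

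One dynamic program then recovers the approximation schemes for {\sc Bounded-Capacity Vehicle Routing}, {\sc $k$-Center}, and {\sc $k$-Median}.
\end{abstract}

\section{Introduction}\label{sec:intro}

Long trips in a road network are funneled through a few junctions, as Bast et al.~\cite{bast} found experimentally. Abraham et al.~\cite{afgw} turned this finding into a graph parameter. Write $B_v(r)$ for the set of vertices within distance $r$ of $v$, and fix a constant $c\ge4$.

\begin{definition}\label{def:hd}
A graph has \emph{highway dimension} at most $\eta$ if, for each vertex $v$ and each $r>0$, some set of at most $\eta$ vertices (\emph{hubs}) meets every shortest path that is longer than $r$ and lies in $B_v(cr)$.
\end{definition}

Becker, Klein, and Saulpic~\cite{bks} assume $c>4$. A bound for any $c>4$ implies the same bound for $c=4$, so we take $c=4$ throughout. (Appendix~\ref{sec:defs} compares the definitions.) Theorems~\ref{thm:cvr}--\ref{thm:multi} below are due to Becker et al.\ when $c>4$. What is new is the proof, the case $c=4$, and the treewidth bound in Theorem~\ref{thm:multi}.

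\subsection{Polynomial-time approximation schemes}

\subsubsection*{Vehicle routing}
In {\sc Bounded-Capacity Vehicle Routing} we are given a graph with edge lengths, a depot, a constant capacity $Q$, and a set of client vertices $z$ with demands $\rho(z)\in\{1,\dots,Q\}$. Each client must be assigned to one tour that passes through it. Tours begin and end at the depot, each serves total demand at most $Q$, and their total length is to be minimized. With \emph{multiple depots}, a tour may begin at any depot and end at any depot. With \emph{penalties}, a client may be skipped at a given nonnegative price.

\begin{theorem}\label{thm:cvr}
For fixed $\eta$ and $Q$, {\sc Bounded-Capacity Vehicle Routing} has a polynomial-time approximation scheme (PTAS) in graphs of highway dimension at most $\eta$. This remains true with penalties and with any fixed number of depots.
\end{theorem}

\subsubsection*{{\sc $k$-Center} and {\sc $k$-Median}}
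Both problems ask for at most $k$ vertices, called centers, and charge each vertex its distance to the nearest center. {\sc $k$-Center} minimizes the largest charge, and {\sc $k$-Median} the sum of the charges.

\begin{theorem}\label{thm:kc}
For some function $f$, both problems can be approximated within $1+\ep$ in time $f(\eta,k,\ep)\,n^{O(1)}$ in $n$-vertex graphs of highway dimension at most $\eta$.
\end{theorem}

\subsection{Metric embedding results}

These algorithms come from the following embedding, which is the main theorem of~\cite{bks}. Here and below, $d$ denotes distance in $G$.

\begin{theorem}\label{thm:main}
Let $G=(V,E)$ have highway dimension at most $\eta$, let $s\in V$, and let $\ep>0$. In polynomial time one can construct a graph $H$ on $V$, of treewidth bounded by a function of $\ep$ and $\eta$ alone, such that for all $u,v\in V$,
\[ d(u,v)\le d_H(u,v)\le d(u,v)+\ep\,\bigl(d(s,u)+d(s,v)\bigr). \]
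\end{theorem}

We prove the version with a set of roots directly.

\begin{theorem}\label{thm:multi}
Let $G=(V,E)$ have highway dimension at most $\eta$, let $\emptyset\ne S\subseteq V$, and let $0<\ep\le1$. In polynomial time one can construct a graph $H$ on $V$, of treewidth
$O\bigl(|S|\,\eta^{6}\,\ep^{-\log_3\eta}\log(2/\ep)\bigr)$,
such that for all $u,v\in V$,
\[ d(u,v)\le d_H(u,v)\le (1+\ep)\,d(u,v)+\ep\min\{d(u,S),d(v,S)\}. \]
\end{theorem}

Theorem~\ref{thm:main} follows on taking $S=\{s\}$ and replacing $\ep$ by $\min\{1,\ep/2\}$, since $d(u,v)\le d(s,u)+d(s,v)$.

The idea is to classify a shortest path by its \emph{longest edge} rather than by its length. If that edge has length about $r$, the whole path lies in one component of the edges of length at most $r$. Within distance $r/\ep$ of the roots, such a component is covered by a bounded number of balls of radius $O(r)$. Hence its edges of length about $r$ have a bounded maximal matching, and the path goes through a matched vertex. The exceptions are a path that passes very near a root, which we reroute through the root, and a path with only tiny edges, which we reroute through a net point. The components at different scales are nested, and this gives the tree decomposition.

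\subsection{Related Work}

\subsubsection*{Metric embeddings of bounded-highway-dimension graphs}
Feldmann, Fung, K\"onemann, and Post~\cite{ffkp} gave a randomized embedding whose treewidth depends on the aspect ratio. From minimal sparse shortest-path covers they build a laminar family of \emph{towns}. They then align the hubs of different scales within a town and show that the resulting \emph{approximate core hubs} have bounded doubling dimension. They describe this step as the most intricate part of their work, and their framework requires $c>4$.

Becker et al.~\cite{bks} start from that result. They embed graphs of bounded diameter first, modify the input so that no root lies in a nontrivial town, and join the embeddings of the top-level towns through nested nets. A further error analysis handles several roots. We know of no other proof of their theorems: later papers~\cite{bjkw,cfkl,fv} use the embedding as a black box, and Feldmann and Filtser~\cite{ff} retain towns in their treatment of a relaxed definition. Our proof uses none of shortest-path covers, towns, or core hubs, and needs no bounded-diameter stage.

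We do borrow several ideas. The hierarchy of components of short edges is that of Disser, Feldmann, Klimm, and K\"onemann~\cite{dfkk}, as is the use of single edges as shortest paths that hubs must meet. They treat highway dimension one, where they show that a component of the edges of length at most $r$ has diameter at most $3r$. Lemma~\ref{lem:cover} is a substitute for this fact in every dimension. Its proof adapts an observation from~\cite{ffkp}: a vertex that has another vertex at distance about $r$ has a hub nearby. Attaching each vertex to the roots and to a window of $O(\log(1/\ep))$ scales comes from~\cite{bks}. Our labels are an approximate form of the two-hop labels of Cohen et al.~\cite{chkz}.

\subsubsection*{Vehicle routing and clustering}
The applications follow the plan of~\cite{bks}. For routing, we count vehicles by their load, as is done there, and pay for the error with the lower bound of Haimovich and Rinnooy Kan~\cite{hrk}. For clustering, the roots are a constant-factor solution, and distances are rounded geometrically as in Katsikarelis et al.~\cite{klp}. A faster routing scheme appears in~\cite{cfkl}, and Feldmann and Saulpic~\cite{fs} give a PTAS for {\sc $k$-Median} with unbounded $k$.

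\subsection{Paper Outline}
Section~\ref{sec:prelims} fixes notation and proves the covering lemma. Section~\ref{sec:embed} proves Theorem~\ref{thm:multi}, and hence Theorem~\ref{thm:main}; neither section relies on an outside result. Section~\ref{sec:apps} deduces Theorems~\ref{thm:cvr} and~\ref{thm:kc}.

\section{Preliminaries}\label{sec:prelims}

The graph $G=(V,E)$ is connected and undirected, with $n$ vertices, positive edge lengths, and highway dimension at most $\eta\ge1$. Delete every edge that is longer than the distance between its ends. This changes no distance and no shortest path, and now \emph{every edge is a shortest path}.

A \emph{tree decomposition} of a graph assigns a set of vertices, called a \emph{bag}, to each node of a tree. The two ends of each edge must share a bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The \emph{width} is one less than the maximum bag size, and the \emph{treewidth} is the least possible width.

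\subsection{Clusters}

For $t>0$, a \emph{$t$-cluster} is a connected component of the graph on $V$ formed by the edges of length at most $t$. Distances and balls always refer to $G$.

\begin{lemma}\label{lem:cover}
Let $C$ be a $t$-cluster, $x\in V$, $a>0$, and $j\ge1$ an integer. Then $C\cap B_x(2t+3^ja)$ is covered by at most $\eta^j$ balls of radius $2t+a$.
\end{lemma}

\begin{proof}
First let $j=1$. We may assume that $C$ lies in no ball of radius $t+a$. Let $X$ be a set of at most $\eta$ hubs meeting every shortest path longer than $t+a$ in $B_x(4(t+a))$.

Take $u\in C\cap B_x(2t+3a)$. Walk from $u$ along edges of length at most $t$ until first leaving $B_u(t+a)$, say at $w$. Then $t+a<d(u,w)\le 2t+a$. A shortest $u$-to-$w$ path stays within distance $(2t+3a)+(2t+a)=4(t+a)$ of $x$, so it meets $X$. Thus $u$ is within $2t+a$ of $X$, as required.

For $j>1$, apply this case with $3^{j-1}a$ in place of $a$, and use induction on each of the resulting balls.
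\end{proof}

\section{Main Embedding}\label{sec:embed}

In this section we prove Theorem~\ref{thm:multi}. Put $\delta=\ep/13$, and $r_i=(5/4)^i$ for $i\in\mathbb Z$.

\subsection{Embedding Construction}

The $r_i$-clusters are the clusters of \emph{level} $i$. Clusters of different levels count as different even when they have the same vertices. A vertex $v$ is \emph{active} at level $i$ if
\[ \delta r_i\le d(v,S)\le r_i/\delta . \]
For a cluster $C$ of level $i$, let $A(C)$ be the set of its vertices that are active at level $i$. Choose greedily
\begin{itemize}[noitemsep]
\item a \emph{net}: a maximal subset of $A(C)$ whose pairwise distances exceed $5r_i$, and
\item a maximal \emph{matching} among the edges that have both ends in $A(C)$ and length in $(r_{i-1},r_i]$.
\end{itemize}
The net points and the matched vertices form the set $\Pi(C)\subseteq A(C)$ of \emph{portals} of $C$. The \emph{label} of a vertex $v$ is
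\[ \Lambda(v)=\{v\}\cup S\cup\bigcup_{C\,:\,v\in A(C)}\Pi(C). \]
The host graph $H$ joins each $v$ to every other vertex $p\in\Lambda(v)$ by an edge of length $d(v,p)$. By the triangle inequality, $d_H\ge d$.

\subsection{Proof of Error Bound}

The next lemma gives the upper bound on $d_H$.

\begin{lemma}\label{lem:error}
For all $u,v\in V$ there is a vertex $p\in\Lambda(u)\cap\Lambda(v)$ with
\[ d(u,p)+d(p,v)\le d(u,v)+\ep D,\qquad\text{where } D=d(u,v)+\min\{d(u,S),d(v,S)\}. \]
\end{lemma}

\begin{proof}
If $u=v$, take $p=u$. Otherwise let $P$ be a shortest $u$-to-$v$ path. It suffices to find $p\in\Lambda(u)\cap\Lambda(v)$ within distance $\frac{25}{4}\delta D$ of $P$, since the detour through $p$ then adds at most $\frac{25}{2}\delta D\le\ep D$.

Let $\lambda$ be the length of a longest edge of $P$, and choose $i$ so that
\[ r_{i-1}<\max\{\lambda,\delta D\}\le r_i . \]
Then $P$ lies in a single cluster $C$ of level $i$, and $r_i<\frac54D$. Every vertex $x$ of $P$ satisfies $d(x,S)\le D\le r_i/\delta$.

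If some vertex $x$ of $P$ is not active at level $i$, it follows that $d(x,S)<\delta r_i<\frac54\delta D$. Let $p$ be the root nearest to $x$.

Otherwise $P$ lies in $A(C)$, so $\Pi(C)\subseteq\Lambda(u)\cap\Lambda(v)$. If $\lambda>r_{i-1}$, a longest edge of $P$ has a matched end, by maximality of the matching. Let $p$ be that end. If $\lambda\le r_{i-1}$, then $r_{i-1}<\delta D$. By maximality of the net, some net point $p$ has $d(u,p)\le5r_i<\frac{25}{4}\delta D$.
\end{proof}

\subsection{Tree Decomposition}

\begin{lemma}\label{lem:portals}
Every cluster has at most $3|S|\,\eta^6\ep^{-\log_3\eta}$ portals.
\end{lemma}

\begin{proof}
Let $C$ have level $i$, and put $j=\lceil\log_3(5/\delta)\rceil$. Every vertex of $A(C)$ is within $r_i/\delta\le3^jr_i/5$ of a root. Apply Lemma~\ref{lem:cover} at each root, with $t=r_i$ and $a=r_i/5$. This covers $A(C)$ by at most $|S|\eta^j$ balls of radius $\frac{11}{5}r_i$.

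Each such ball $B_y(\frac{11}{5}r_i)$ contains at most one net point. The matching edges that touch it are disjoint shortest paths, longer than $r_{i-1}$, inside $B_y(\frac{16}{5}r_i)=B_y(4r_{i-1})$. By Definition~\ref{def:hd} there are at most $\eta$ of them. Hence $|\Pi(C)|\le(2\eta+1)|S|\eta^j$. Finally $j\le5+\log_3(1/\ep)$, so $\eta^j\le\eta^5\ep^{-\log_3\eta}$.
\end{proof}

Put $L=\lfloor\log_{5/4}\delta^{-2}\rfloor$. A root is never active. Any other vertex is active at some level, and any two of its active levels differ by at most $L$.

Fix a finite interval of levels that includes every level with an active vertex and extends high enough that $V$ is a single cluster. The clusters of these levels form a tree, in which the parent of $C$ is the cluster one level higher that contains $C$. Give $C$ the bag
\[ b(C)=S\cup\bigcup\{\Pi(C') : C'=C\text{, or $C'$ is an ancestor at most $L$ levels above }C\}. \]
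For $v\notin S$, let $C_v$ be the cluster containing $v$ at the lowest level where $v$ is active. For $v\in S$, let $C_v$ be the top cluster. For each $v\in V$, attach to $C_v$ a new leaf with bag $\Lambda(v)$.

\begin{lemma}\label{lem:td}
This is a tree decomposition of $H$, of width $\omega=O\bigl(|S|\,\eta^6\ep^{-\log_3\eta}\log(2/\ep)\bigr)$.
\end{lemma}

\begin{proof}
The leaf bags $\Lambda(v)$ contain all vertices and edges of $H$. By the choice of $L$ and $C_v$,
\begin{equation}\label{eq:anc}
\text{if $v\in A(C)$, then $C$ is $C_v$ or an ancestor at most $L$ levels above $C_v$.}
\end{equation}
Hence $\Lambda(v)\subseteq b(C_v)\cup\{v\}$. So the width is at most $|S|+(L+1)\max_C|\Pi(C)|$, and Lemma~\ref{lem:portals} gives the stated bound.

It remains to show that the bags containing a vertex $p$ are connected. A root is in every bag, and a vertex that is neither a root nor a portal is only in its own leaf. So let $p$ be a portal. Each cluster $C$ with $p\in\Pi(C)$ puts $p$ into the bags of a subtree, consisting of $C$ and the clusters at most $L$ levels beneath it. Since $p\in A(C)$, this subtree contains $C_p$ by~\eqref{eq:anc}. The clusters whose bags contain $p$ are therefore connected and include $C_p$. Every leaf $\Lambda(v)$ that contains $p$ is attached to one of them.
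\end{proof}

The construction uses only distances, connected components, and greedy choices. The number of levels needed is polynomial in the input length and $\log(1/\ep)$. So $H$ and its decomposition are built in polynomial time, with an exponent independent of $\eta$, $|S|$, and $\ep$. This completes the proof of Theorems~\ref{thm:multi} and~\ref{thm:main}.

\section{Applications}\label{sec:apps}

We work with the labels of Section~\ref{sec:embed} and assume $\ep\le1$.

\subsection{Dynamic Program}

Both applications reduce to the following \emph{selection problem} over a finite commutative monoid $(M,+,0)$ with efficiently computable addition. Each vertex $v$ has a list of \emph{options}. An option has a nonnegative cost and a vector in $M^V$ that is zero outside $\Lambda(v)$. Each vertex $p$ also has a set $F_p\subseteq M$. A selection of one option per vertex is \emph{feasible} if, for every $p$, the sum of the selected vectors has its $p$-coordinate in $F_p$.

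\begin{lemma}\label{lem:dp}
A feasible selection minimizing the sum, or the maximum, of the costs can be found in time $|M|^{O(\omega)}$ times a polynomial in the size of the input.
\end{lemma}

\begin{proof}
Make the tree of Lemma~\ref{lem:td} binary by duplicating bags. Consider a node with bag $b$, and call $p$ \emph{finished} if it occurs below the node but not in $b$. A finished vertex occurs in no bag outside the subtree, so its coordinate is determined by the options selected at the leaves of the subtree.

For each $m\in M^b$, store a cheapest selection for these leaves whose sum equals $m$ on $b$ and lies in $F_p$ at every finished $p$. The table of a leaf $\Lambda(v)$ is read from the list of $v$. For any other node, try every way of taking one entry from each child: add the vectors, padded with zeros, and test the coordinates that have just become finished. At the top node, test the remaining coordinates.
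\end{proof}

\subsection{Capacitated Vehicle Routing}

\begin{proof}[Proof of Theorem~\ref{thm:cvr}]
Let $S$ be the set of depots. An option for a client $z$ is an arc from $(p,q)$ to $(p',q+\rho(z))$, where $p,p'\in\Lambda(z)$ and $0\le q\le Q-\rho(z)$. Its cost is $d(p,z)+d(z,p')$. It describes a vehicle that leaves $p$ with load $q$, serves $z$, and continues to $p'$. A client with a penalty may instead select no arc and pay the penalty. Other vertices select no arc and pay nothing.

We require in-degree to equal out-degree at every $(p,q)$ with $p\notin S$. At most $n$ arcs are selected, so it suffices to test this modulo $n+1$. This is a selection problem with $M=\mathbb Z_{n+1}^{Q+1}$, and Lemma~\ref{lem:dp} solves it in time $n^{O(Q\omega)}$.

Loads increase along arcs, so the selected arcs form an acyclic digraph. By the degree condition they split into paths whose two ends lie in $S\times\{0,\dots,Q\}$. Each path is a tour that serves demand at most $Q$. Thus a feasible selection yields a solution of the same cost.

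Conversely, take a tour of length $\ell$ in an optimal solution, and let it serve $z_1,\dots,z_m$ in this order. Then $m\le Q$ and $d(z_h,S)\le\ell/2$ for each $h$. Let $p_0$ and $p_m$ be the depots at its ends. For $0<h<m$, let $p_h$ be the vertex that Lemma~\ref{lem:error} gives for $z_h$ and $z_{h+1}$. Let $z_h$ select the arc from $p_{h-1}$ to $p_h$ with the load carried at that point. These arcs cost at most
\[ (1+\ep)\ell+\ep\sum_{h}d(z_h,S)\le(1+2Q\ep)\,\ell . \]
Doing this for every tour, and paying the same penalties, gives a feasible selection of cost at most $(1+2Q\ep)\OPT$. Replace $\ep$ by $\ep/(2Q)$.
\end{proof}

\subsection{{\sc $k$-Center} and {\sc $k$-Median}}

\begin{proof}[Proof of Theorem~\ref{thm:kc}]
In any metric, both problems have polynomial-time constant-factor approximation algorithms~\cite{gonzalez,arya}. Let $S$ be such a solution and $\Delta$ its cost, so $\OPT\le\Delta=O(\OPT)$. We may assume $\Delta>0$. Let $\Gamma$ consist of $\infty$ and the numbers $(1+\ep)^h\ep\Delta/n$ for $h=0,1,\dots$, up to the first that is at least $3\Delta$. Write $y^{\uparrow}$ for the least element of $\Gamma$ that is at least $y$. If $y\le3\Delta$, then $y^\uparrow\le(1+\ep)y+\ep\Delta/n$.

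An option for $v$ \emph{requests} a finite value $g\in\Gamma$ at one vertex $p\in\Lambda(v)$, at cost $d(v,p)+g$. It also says whether $v$ is a center. If so, it \emph{offers} $d(v,p')^\uparrow$ at every $p'\in\Lambda(v)$ and adds one to a counter kept at a fixed root. We require the counter to be at most $k$, and the least offer at each vertex to be at most the least request there. This is a selection problem with $M=\Gamma\times\Gamma\times\{0,\dots,k+1\}$, under the operations minimum, minimum, and addition capped at $k+1$. In a feasible selection, the cost paid by $v$ is at least its distance to the nearest center.

Conversely, take the centers of an optimal solution. For a vertex $v$ with nearest center $x$, let $p$ be the vertex that Lemma~\ref{lem:error} gives for $v$ and $x$. Then
\[ d(v,p)+d(p,x)\le(1+\ep)d(v,x)+\ep\,d(v,S)\le3\Delta . \]
Let $v$ request $d(p,x)^\uparrow$ at $p$, which is what $x$ offers there. The selection is feasible, and $v$ pays at most
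\[ (1+\ep)^2d(v,x)+2\ep\,d(v,S)+\ep\Delta/n . \]
The maximum or the sum over $v$, according to the problem, is at most $(1+\ep)^2\OPT+3\ep\Delta=(1+O(\ep))\OPT$. Rescale $\ep$.

Since $|\Gamma|=O(\ep^{-1}\log(2n/\ep))$ and $(\ln n)^a\le a^an$ for $a\ge1$, the factor $|M|^{O(\omega)}$ in Lemma~\ref{lem:dp} is at most $f(\eta,k,\ep)\,n$ for a suitable $f$.
\end{proof}

\appendix
\section{Definitions of highway dimension}\label{sec:defs}

With $c=4$, Definition~\ref{def:hd} is the original one of Abraham et al.~\cite{afgw}. The definition in~\cite{bks} takes $c>4$, asks that paths of length exactly $r$ be met as well, and requires the hubs to lie in the ball. Each of these changes strengthens the hypothesis, so every graph covered there is covered here with the same $\eta$. The case $c=4$ is strictly more general, since increasing $c$ can raise the highway dimension from a constant to $\Omega(n)$~\cite[Section~9]{ffkp}.

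Other variants have been studied, including that of~\cite{adfgw} and the relaxation to approximate shortest paths in~\cite{ff}. We make no claim about those.

\end{document}
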